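\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\osc}{osc}

\title{A Helly-type theorem for enlarged unions of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\eps$-enlargement of a convex set $K$ is $K+\eps(K-K)$. Gao, Langberg, and Schulman conjectured that a finite family of unions of $k$ convex sets in $\rr^d$ has a common point after every convex piece is enlarged, provided that every $h(d,k,\eps)$ of the original unions intersect. We prove this conjecture and a colorful version of it. We also show that, in each fixed dimension and for $k\ge2$, the least such $h$ lies between $(2/\eps)^{ck^{\lceil d/2\rceil}}$ and $(2k/\eps)^{Ck^{\lceil d/2\rceil}}$. The main step is a centerpoint theorem for unions of convex sets.
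\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem \cite{Helly} asserts that \textit{a finite family of convex sets in $\rr^d$ has a common point as soon as every $d+1$ or fewer of its members do.} It already breaks down for unions of two intervals. Any $n$ of the $n+1$ sets $[0,n]\setminus(j-\frac23,j+\frac23)$, where $j=0,\dots,n$, share an integer, and yet no point lies in all of them.

There are two well-studied ways to recover a theorem for unions of $k$ convex sets. One is to strengthen the hypothesis. Alon and Kalai \cite{AK} and Matou\v{s}ek \cite{Mat97} showed that \textit{the Helly number is bounded in terms of $d$ and $k$ if the intersection of every subfamily is again a union of at most $k$ compact convex sets}; see also \cite{Amenta}. The other is to ask only that the family be pierced by boundedly many points. This was also done in \cite{AK}, and Keller and Smorodinsky \cite{KS} recently obtained new bounds in that setting.

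A third way keeps both the hypothesis and the single common point, and instead lets the sets grow slightly. The \textit{$\eps$-enlargement} of a convex set $K\subseteq\rr^d$ is
\[
K^\eps=K+\eps(K-K).
\]
This operation commutes with affine maps, and it dilates a centrally symmetric set by the factor $1+2\eps$ about its center. If $F=K_1\cup\dots\cup K_k$ is given as a union of convex sets, some of which may be empty, we put $F^\eps=K_1^\eps\cup\dots\cup K_k^\eps$. The survey of B\'ar\'any and Kalai \cite{BK} records the following problem.

\begin{conjecture}[Gao, Langberg, Schulman; see \cite{BK,GLS}]\label{conj:GLS}
For all $d$, $k$, and $\eps>0$ there is an integer $h$ with the following property. If $\ff$ is a finite family of unions of $k$ convex sets in $\rr^d$ and every $h$ or fewer members of $\ff$ have a common point, then $\bigcap_{F\in\ff}F^\eps\ne\emptyset$.
\end{conjecture}

We write $h(d,k,\eps)$ for the least such integer. Langberg and Schulman \cite{LS} proved a theorem of this kind for unions of \textit{fat} convex sets, whose circumradius is within a fixed factor of their inradius. We know of no earlier bound without a fatness assumption when $d,k\ge2$.

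Our main result proves the conjecture and locates $h(d,k,\eps)$ quite closely.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there are constants $c_d,C_d>0$ such that, for all $k\ge2$ and $\eps\in(0,1]$,
\[
\Big(\frac{2}{\eps}\Big)^{c_dk^{\lceil d/2\rceil}}\le h(d,k,\eps)\le\Big(\frac{2k}{\eps}\Big)^{C_dk^{\lceil d/2\rceil}}.
\]
\end{theorem}

The dependence on $1/\eps$ is therefore polynomial, and its degree has order $k^{\lceil d/2\rceil}$. If $\eps\le1/k$, the two bounds determine $\log h(d,k,\eps)$ up to a factor depending only on $d$. For larger $\eps$ they leave a further gap of order at most $\log k$, which we have not closed.

The upper bound holds in the stronger form of Lov\'asz's colorful Helly theorem \cite{Barany}.

\begin{theorem}\label{thm:colorful}
For every $d\ge1$ there is a constant $C_d$ such that the following holds for all $k\ge1$, $\eps\in(0,1]$, and $h\ge(2k/\eps)^{C_dk^{\lceil d/2\rceil}}$. Let $\ff_1,\dots,\ff_h$ be nonempty finite families of unions of $k$ convex sets in $\rr^d$. If $F_1\cap\dots\cap F_h\neq\emptyset$ for every choice of $F_i\in\ff_i$, then $\bigcap_{F\in\ff_i}F^\eps\ne\emptyset$ for some $i$.
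\end{theorem}

Both upper bounds come from an analogue of Rado's centerpoint theorem \cite{Rado}. Rado's theorem says that \textit{for every probability measure on $\rr^d$, some point belongs to all closed convex sets of measure greater than $d/(d+1)$.}

\begin{theorem}\label{thm:center}
For every $d\ge1$ there is a constant $C_d$ such that the following holds for all $k\ge1$ and $\eps\in(0,1]$, with $\delta=(2k/\eps)^{-C_dk^{\lceil d/2\rceil}}$. For every finitely supported probability measure $\mu$ on $\rr^d$ there is a point $x$ such that $x\in F^\eps$ whenever $F$ is a union of $k$ convex sets with $\mu(F)\ge1-\delta$.
\end{theorem}

The point $x$ cannot always be taken from the support of $\mu$. Among the points $(3^j,3^{-j})$, $1\le j\le n$, each one lies outside the enlarged convex hull of its predecessors and outside that of its successors. So $x$ has to be constructed, and we do this by induction on the dimension of a flat in which we look for it. The induction advances two dimensions at a time, which accounts for the exponent $\lceil d/2\rceil$.

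One step, Lemma \ref{lem:net}, is in the style of the method that Dillon and Sober\'on \cite{DS} use for the diameter, following Sarkar, Xue, and Sober\'on \cite{SXS}. They examine one directional width at a time and encode the witnesses of that width as a convex set in a parameter space, where the classical Helly-type theorems apply. Membership in $K^\eps$ is also a statement about directional widths. Where they parametrize segments inside a set, we parametrize slabs around it, and the fractional Helly argument in the space of slabs produces the candidates for $x$. The passage from Theorem \ref{thm:center} to Theorem \ref{thm:colorful} combines linear programming duality with nets, in the manner of Alon and Kleitman \cite{AKl}.

The tools concerning slabs are gathered in Section \ref{sec:slabs}. Theorem \ref{thm:center} is proved in Section \ref{sec:center}, and Section \ref{sec:helly} derives Theorems \ref{thm:colorful} and \ref{thm:main}, including the lower bound.

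\section{Parametrization results for slabs}\label{sec:slabs}

We fix $d$, $k$, and $\eps\in(0,1]$, and set
\[
\eta=\eps/2,\qquad R=1+1/\eta,\qquad M=2k/\eps.
\]
Constants hidden by $O(\cdot)$ depend on $d$ alone. Since $M\ge2$, such constants are $M^{O(1)}$, and so are $k$ and $1/\eps$.

For an arbitrary set $X$ we write $X^\eps=(\conv X)^\eps$, which is monotone in both $X$ and $\eps$. For an affine function $g$ and a nonempty compact set $X$, let $\osc_Xg=\max_Xg-\min_Xg$. This is the width of $X$ in the direction of $g$, and
\begin{equation}\label{eq:width}
g(X^\eps)=\big[\min\nolimits_Xg-\eps\osc_Xg,\ \max\nolimits_Xg+\eps\osc_Xg\big].
\end{equation}
In particular, $\osc_{X^\eta}g\le2\osc_Xg$. A \textit{slab} is a set $\{a\le g\le b\}$ with $g$ affine, and a \textit{flat} is a nonempty affine subspace.

\begin{definition}
A set $X$ \textit{avoids} a flat $L$ if some affine function $g$ vanishes on $L$ and satisfies $1\le g\le R$ on $X$.
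\end{definition}

A set that avoids $L$ avoids every flat contained in $L$, and no nonempty set avoids $\rr^d$.

\begin{lemma}\label{lem:sep}
Let $X\subseteq\rr^d$ be finite and nonempty.
\begin{enumerate}
\item If $x\notin X^\eps$, then some affine function $g$ satisfies $|g|\le1$ on $X$ and $g(x)>1+2\eps$.
\item If $L$ is a flat with $L\cap X^\eta=\emptyset$, then $X$ avoids $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), separate $x$ strictly from the polytope $X^\eps$ by a linear function $v$. By \eqref{eq:width}, there is a nondegenerate interval $[a,b]\supseteq v(X)$ with $v(x)>b+\eps(b-a)$. Rescale $[a,b]$ to $[-1,1]$.

For (2), project along $L$ and separate, to find an affine function $g$ that vanishes on $L$ and is positive on $X^\eta$. Normalize it so that $\min_Xg=1$. Then $1-\eta\osc_Xg>0$ by \eqref{eq:width}, so $\max_Xg<R$.
\end{proof}

From now until the end of Section \ref{sec:center}, $\mu$ is a probability measure with finite support $W$. We use the standard fact that an arrangement of $n\ge1$ hyperplanes in $\rr^d$ has $O(n^d)$ relatively open faces in total \cite[Chapter 6]{MatBook}.

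\begin{lemma}\label{lem:cells}
Suppose that each of $n$ families of at most $s$ slabs covers the set $A\subseteq W$. Then some $B\subseteq A$ with $\mu(B)\ge\mu(A)/O((ns)^d)$ is contained in a single slab of each family.
\end{lemma}

\begin{proof}
Take the arrangement of all the bounding hyperplanes. Each face is either contained in or disjoint from each slab. Let $B$ be the part of $A$ in the face that carries most of its measure.
\end{proof}

The next lemma is the net theorem of Haussler and Welzl \cite{HW}. We repeat their double sampling proof because we need it for samples that are not identically distributed.

\begin{lemma}\label{lem:sample}
Let $Z_1,\dots,Z_n$ be independent random elements of a finite set $\Omega$. Let $\mathcal R$ be a family of subsets of $\Omega$ with $\Pr(Z_i\in Q)\ge\alpha$ for all $i$ and all $Q\in\mathcal R$. Suppose that $\mathcal R$ has at most $s$ different traces on any set of at most $2n$ elements. If $\alpha n\ge8$ and $2s<2^{\alpha n/2}$, then with positive probability every member of $\mathcal R$ contains some $Z_i$.
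\end{lemma}

\begin{proof}
Suppose that, with probability one, some $Q\in\mathcal R$ contains no $Z_i$. Take an independent copy $Z_1',\dots,Z_n'$ of the sample. Given the first sample and such a set $Q$, the number of indices with $Z_i'\in Q$ has mean at least $\alpha n$ and variance at most its mean. By Chebyshev's inequality, the following event has probability at least $1/2$: some member of $\mathcal R$ contains no $Z_i$, but contains $Z_i'$ for at least $\alpha n/2$ indices.

Now exchange $Z_i$ and $Z_i'$ with probability $1/2$, independently for each $i$. This does not alter the joint distribution. Once the $2n$ values are fixed, a given trace realizes the event with probability at most $2^{-\alpha n/2}$. Hence $1/2\le s2^{-\alpha n/2}$, a contradiction.
\end{proof}

For nonempty $A\subseteq W$, we call a set $X$ \textit{heavy in $A$} if $\mu(X\cap A)\ge\mu(A)/(2k)$. Put
\[
\beta=\frac{1}{2(d+1)(2k)^{d+1}}.
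\]
The following lemma is where we use the parametrization. Its first step is the usual proof of the fractional Helly theorem of Katchalski and Liu \cite{KL} (see \cite[Section 8.1]{MatBook}), carried out in the space of slabs.

\begin{lemma}\label{lem:net}
Let $L$ be a flat and let $A\subseteq W$ be nonempty. Suppose that every subset of $A$ that avoids $L$ has measure less than $\beta\mu(A)$. Then there is a set $N\subseteq L\cap A^\eta$ of $M^{O(1)}$ points with the following property. If $g$ is affine and $\{|g|\le1\}$ is heavy in $A$, then $|g(p)|\le1+\eps$ for some $p\in N$.
\end{lemma}

\begin{proof}
Let $U$ be the space of affine functions that vanish on $L$, equipped with any Euclidean norm. Its dimension is at most $d$. To each $w\in A$ we attach the closed convex set
\[
S(w)=\{g\in U:1\le g(w)\le R\}.
\]
A subset of $A$ avoids $L$ precisely when the corresponding sets $S(w)$ intersect.

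Let $\tau=(w_0,\dots,w_d)$ consist of independent points drawn from $\mu$ conditioned on $A$. Suppose that $\tau$ avoids $L$, and let $g\neq0$ be the element of least norm in $\bigcap_iS(w_i)$. Apply Helly's theorem to the sets $S(w_i)$ and the open ball of radius $\|g\|$ about the origin. It shows that $g$ is already the element of least norm in the intersection of some $d$ of the sets $S(w_i)$. So $g$ is determined by $d$ of the points, and the remaining point falls in the set $\{w\in A:1\le g(w)\le R\}$, which avoids $L$. A union bound over the index of the remaining point gives
\[
\Pr(\tau\text{ avoids }L)\le(d+1)\beta=\tfrac12(2k)^{-d-1}.
\]

A slab that is heavy in $A$ contains $\tau$ with probability at least $(2k)^{-d-1}$. If we condition on $\tau$ not avoiding $L$, it still contains $\tau$ with probability at least $\alpha=\frac12(2k)^{-d-1}$. Slabs of the form $\{|g|\le1\}$ have $O(n^{d+1})$ traces on any $2n$ tuples, as one sees from the arrangement of the hyperplanes $g(w)=\pm1$ in the $(d+1)$-dimensional space of affine functions. So Lemma \ref{lem:sample} applies with $n=O(\alpha^{-2})=M^{O(1)}$. It yields $n$ tuples, none of which avoids $L$, such that every heavy slab $\{|g|\le1\}$ contains one of them.

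For each of these tuples $\tau$, choose a point of $L\cap\tau^\eta$ by Lemma \ref{lem:sep}(2), and let $N$ be the set of chosen points. If $|g|\le1$ on $\tau$, then $|g|\le1+2\eta=1+\eps$ on $\tau^\eta$ by \eqref{eq:width}.
\end{proof}

\section{Centerpoint results for unions}\label{sec:center}

We begin with the lemma that lets the induction skip a dimension. Roughly, once a set keeps away from the pairwise intersections of some hyperplanes of $L$, it can be shrunk relative to all of those hyperplanes at once.

\begin{lemma}\label{lem:shrink}
Let $L$ be a flat of dimension at least $1$, let $\mathcal H$ be a family of at most $n$ hyperplanes of $L$, let $A\subseteq W$ be nonempty, and let $0<\gamma\le1/2$. Suppose that, whenever two distinct members of $\mathcal H$ intersect, some affine function vanishes on their intersection and takes values in $[1,2]$ on $A$. Then there is a set $A^+\subseteq A$ with
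\[
\mu(A^+)\ge\mu(A)\big/O\big(k(n/\gamma)^d\big)
\]
such that $T=L\cap(A^+)^\eta$ has the following property. If an affine function $g$ vanishes on a member of $\mathcal H$, the slab $\{|g|\le1\}$ is heavy in $A$, and $|g(p)|\le1$ for some $p\in T$, then $\osc_Tg\le20\gamma$.
\end{lemma}

\begin{proof}
For an affine function $f$ on $L$ and a nonempty set $D\subseteq A$, define
\[
\|f\|_D=\min\big\{\max\nolimits_D|\tilde f|:\tilde f\text{ is an affine extension of }f\text{ to }\rr^d\big\}.
\]
The minimum is the value of a linear program, so it is attained. This is a seminorm in $f$, and it is monotone in $D$. For each $H\in\mathcal H$, fix an affine function $f_H$ on $L$ with zero set $H$, scaled so that $\|f_H\|_A$ is $0$ or $1$. Let $s_H$ be the minimum of $\|f_H\|_D$ over all subsets $D\subseteq A$ that are heavy in $A$.

We first find a subset $B\subseteq A$, heavy in $A$, such that each $H\in\mathcal H$ satisfies one of the following conditions:
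\begin{enumerate}
\item[(a)] $\|f_H\|_B\le10s_H$;
\item[(b)] some multiple of $f_H$ has an affine extension with values in $[1,5]$ on $B$.
\end{enumerate}
If $\|f_H\|_A=0$, then (a) holds for any $B$, so we disregard such $H$. If no hyperplane remains, take $B=A$. Otherwise let $H^*$ minimize $s_H$, write $f^*=f_{H^*}$ and $s=s_{H^*}$, and let $B$ be a heavy subset with $\|f^*\|_B=s$. Then $H^*$ satisfies (a). If $s\ge1/8$, every $H$ satisfies (a), since $\|f_H\|_B\le1\le8s_H$.

Assume that $s<1/8$, and let $H\ne H^*$. There is an affine function $u$ on $\rr^d$ such that
\[
1\le u\le2\ \text{ on }A,\qquad u|_L=af^*+bf_H
\]
for some real numbers $a$ and $b$. Indeed, if $H$ and $H^*$ are parallel, we take $u=1$. If they intersect, then $f^*$ and $f_H$ span the affine functions on $L$ that vanish on $H\cap H^*$, and the hypothesis supplies $u$.

Suppose that $|a|s\le1/2$. Choose an extension $\tilde f^*$ of $f^*$ with $|\tilde f^*|\le s$ on $B$. Then $2(u-a\tilde f^*)$ extends $2bf_H$ and takes values in $[1,5]$ on $B$, so (b) holds. Suppose instead that $|a|s>1/2$. Then $|a|>4$, and the triangle inequality gives
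\[
|b|=\|bf_H\|_A\ge|a|-2\ge|a|/2,\qquad |b|\,\|f_H\|_B\le|a|s+2\le5|a|s.
\]
Hence $\|f_H\|_B\le10s\le10s_H$, so (a) holds.

Next we shrink $B$. If $H$ satisfies (a), let $\tilde f_H$ be an extension of $f_H$ that attains $\|f_H\|_B$, and cover its range on $B$ by $O(1/\gamma)$ intervals of length $\gamma\|f_H\|_B$. Otherwise let $\tilde f_H$ be the function in (b), and cover $[1,5]$ by $O(1/\gamma)$ intervals of length $\gamma$. By Lemma \ref{lem:cells}, there is a set $A^+\subseteq B$ of the required measure on which every $\tilde f_H$ stays within one of its intervals.

Finally, let $g$ be as in the statement and vanish on $H\in\mathcal H$, so that $g|_L=\alpha f_H$ for some $\alpha$. In case (a), the heavy set $A\cap\{|g|\le1\}$ shows that $|\alpha|s_H\le1$. Therefore
\[
\osc_Tg=|\alpha|\osc_T\tilde f_H\le2\gamma|\alpha|\,\|f_H\|_B\le20\gamma.
\]
In case (b), we have $\tilde f_H\ge1-\gamma\ge1/2$ on $T$ by \eqref{eq:width}. So $\tilde f_H|_L$ is a nonzero multiple of $f_H$, and $g=\alpha'\tilde f_H$ on $L$ for some $\alpha'$. Evaluating at $p$ gives $|\alpha'|\le2$, and hence $\osc_Tg\le4\gamma$.
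\end{proof}

If Theorem \ref{thm:center} fails for $\mu$ and $\delta$, then the following condition holds.
\begin{equation}\label{eq:star}
\begin{gathered}
\text{For every $x\in\rr^d$ there are sets $X_1,\dots,X_k\subseteq W$ with}\\
\mu(X_1\cup\dots\cup X_k)\ge1-\delta\quad\text{and}\quad x\notin X_1^\eps\cup\dots\cup X_k^\eps.
\end{gathered}
\end{equation}
Note that if $\mu(A)\ge2\delta$, then one of these $k$ sets is heavy in $A$. Thus every point is avoided by a large part of $A$. We show that the same is then true of every flat.

\begin{proposition}\label{prop:flats}
There are numbers $\theta_0,\dots,\theta_d\in(0,1]$, depending only on $d$, $k$, and $\eps$, with
\[
1/\theta_r=M^{O(k^{\lceil r/2\rceil})}
\]
and with the following property. Suppose that \eqref{eq:star} holds for some $\delta>0$. If $L$ is a flat of dimension at most $r$ and $A\subseteq W$ satisfies $\mu(A)\ge\delta/\theta_r$, then some subset of $A$ of measure at least $\theta_r\mu(A)$ avoids $L$.
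\end{proposition}

\begin{proof}
We use induction on $r$, and we may assume that $\dim L=r$. For $r=0$ we take $\theta_0=1/(2k)$. If $L=\{x\}$, one of the sets $X_i$ in \eqref{eq:star} is heavy in $A$, and $X_i\cap A$ avoids $L$ by Lemma \ref{lem:sep}(2).

Let $r\ge1$. Put $\theta=\theta_{r-2}$ if $r\ge2$, and $\theta=1$ if $r=1$. Let $m=k(r+1)+1$ and $\gamma=c\eps$, where $c\in(0,1/4]$ depends only on $d$ and is chosen at the end of the proof. The number $\theta_r$ is specified in \eqref{eq:theta}. Suppose, for a contradiction, that no subset of $A$ of measure at least $\theta_r\mu(A)$ avoids $L$.

\smallskip
\noindent\textit{The construction.} In $m$ rounds we build sets
\[
A=A_1\supseteq A_1'\supseteq A_2\supseteq A_2'\supseteq\dots\supseteq A_m'\supseteq A_{m+1}
\]
and sets $N_j\subseteq L\cap(A_j')^\eta$ of $M^{O(1)}$ points each. At the start of round $j$, let $P=N_1\cup\dots\cup N_{j-1}$. Let $\mathcal H_j$ be the family of hyperplanes of $L$ that are affine hulls of $r$ points of $P$. Let $\mathcal E_j$ consist of the affine hulls of nonempty sets of at most $r-1$ points of $P$, together with the nonempty intersections of two distinct members of $\mathcal H_j$. Every flat in $\mathcal E_j$ has dimension at most $r-2$; in particular, $\mathcal E_j$ is empty when $r=1$. There is a number $n=M^{O(1)}$, with $n\ge1$, that bounds $|\mathcal H_j|$ and $|\mathcal E_j|$ in all rounds.

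We first choose $A_j'\subseteq A_j$ so that
\begin{equation}\label{eq:flat}
\begin{gathered}
\text{for each $E\in\mathcal E_j$, some affine function vanishes on $E$}\\
\text{and takes values in $[1,1+\gamma]$ on $A_j'$.}
\end{gathered}
\end{equation}
If $\mathcal E_j$ is empty, take $A_j'=A_j$. Otherwise fix $E\in\mathcal E_j$. Use the induction hypothesis repeatedly to remove from $A_j$ subsets that avoid $E$, stopping when what remains has measure less than $\mu(A_j)/(2n)$. Each removed set has measure at least $\theta\mu(A_j)/(2n)$, so there are at most $2n/\theta$ of them. Each lies in a slab $\{1\le g\le R\}$ with $g|_E=0$. This slab is covered by $\lceil1/(\eta\gamma)\rceil$ slabs of the form $\{1\le g/a\le1+\gamma\}$ with $a\ge1$.

Do this separately for every $E\in\mathcal E_j$. The points that are removed for all $E$ make up at least half of the measure of $A_j$. Lemma \ref{lem:cells}, applied to these points, gives a set $A_j'$ that satisfies \eqref{eq:flat} and has $\mu(A_j')\ge\theta^dM^{-O(1)}\mu(A_j)$.

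We then obtain $N_j$ by applying Lemma \ref{lem:net} to $A_j'$. We obtain $A_{j+1}$ by applying Lemma \ref{lem:shrink} to $A_j'$ and $\mathcal H_j$, which \eqref{eq:flat} permits. Altogether $\mu(A_{j+1})\ge\rho\mu(A_j)$ for a number $\rho=\theta^dM^{-O(1)}\le1$ that depends only on $d$, $k$, $\eps$, and $r$. We set
\begin{equation}\label{eq:theta}
\theta_r=\frac{\rho^m\theta\beta}{2n}.
\end{equation}

This choice justifies each step. Every set in the chain has measure at least $\rho^m\mu(A)\ge2n\delta/\theta$, so the induction hypothesis applies wherever we used it. A subset of $A_j'$ of measure at least $\beta\mu(A_j')$ has measure at least $\theta_r\mu(A)$ and so does not avoid $L$, as Lemma \ref{lem:net} requires. Moreover, $m=O(k)$, so
\[
\log_M(1/\theta_r)=O\big(k(1+\log_M(1/\theta))\big)=O\big(k^{\lceil r/2\rceil}\big).
\]

\smallskip
\noindent\textit{The contradiction.} The set $A_{m+1}$ does not avoid $L$, so by Lemma \ref{lem:sep}(2) there is a point $x\in L\cap A_{m+1}^\eta$. Take the sets $X_1,\dots,X_k$ that \eqref{eq:star} provides for $x$. Since $\mu(A_j')\ge2\delta$, one of them is heavy in $A_j'$ for each $j$. By the choice of $m$, a single one, say $X$, is heavy in $A_j'$ for $r+2$ indices $j_0<j_1<\dots<j_{r+1}$. Lemma \ref{lem:sep}(1) gives an affine function $g$ with
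\begin{equation}\label{eq:g}
|g|\le1\ \text{ on }X,\qquad g(x)>1+2\eps.
\end{equation}
For $0\le i\le r+1$, choose $p_i\in N_{j_i}$ with $|g(p_i)|\le1+\eps$.

For $1\le i\le r-1$, the flat $\aff\{p_0,\dots,p_{i-1}\}$ belongs to $\mathcal E_{j_i}$. Let $g_i$ be the corresponding function from \eqref{eq:flat}. It vanishes at $p_0,\dots,p_{i-1}$. By \eqref{eq:width}, on $(A_{j_i}')^\eta$ it takes values in $[1/2,2]$ and has oscillation at most $2\gamma$. This last set contains $p_i,\dots,p_{r+1}$, the point $x$, and $A_{j_r}'$.

It follows that $p_0,\dots,p_{r-1}$ are affinely independent, so their affine hull $H$ belongs to $\mathcal H_{j_r}$. The system
\[
g(p_l)=\alpha_0+\sum_{i=1}^{r-1}\alpha_ig_i(p_l),\qquad 0\le l\le r-1,
\]
in the unknowns $\alpha_0,\dots,\alpha_{r-1}$ is triangular. Its diagonal entries are at least $1/2$, and all its coefficients and all the values $g(p_l)$ have absolute value at most $2$. So it has a solution with every $|\alpha_i|=O(1)$. The function
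\[
g'=g-\alpha_0-\sum_{i=1}^{r-1}\alpha_ig_i
\]
vanishes on $H$. There is a constant $C$, depending only on $d$ and not on $c$, such that $|g'|\le C$ on $X\cap A_{j_r}'$ and $|g'(p_{r+1})|\le C$.

The set $X\cap A_{j_r}'$ is heavy in $A_{j_r}'$, and both $x$ and $p_{r+1}$ lie in $L\cap(A_{j_r+1})^\eta$. The conclusion of Lemma \ref{lem:shrink} in round $j_r$, applied to $g'/C$, gives $|g'(x)-g'(p_{r+1})|\le20C\gamma$. Therefore
\[
g(x)\le g(p_{r+1})+20C\gamma+2\gamma\sum_{i=1}^{r-1}|\alpha_i|\le1+\eps+O(\gamma),
\]
where the hidden constant does not depend on $c$. For $c$ small enough the right side is at most $1+2\eps$, which contradicts \eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
Choose $C_d$ so that $\delta\le\theta_d$. If the theorem fails for $\mu$, then \eqref{eq:star} holds. Proposition \ref{prop:flats}, with $A=W$ and $L=\rr^d$, gives a nonempty set that avoids $\rr^d$. No such set exists.
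\end{proof}

\section{Helly results for unions}\label{sec:helly}

Unions of $k$ convex sets can be arbitrarily complicated, but Lemma \ref{lem:sep}(1) allows us to replace them by unions of $k$ slabs, to which sampling applies.

\begin{proof}[Proof of Theorem \ref{thm:colorful}]
Let $\delta$ be as in Theorem \ref{thm:center}. We prove the statement for $h\ge Ck\delta^{-2}$, where $C$ is a large constant depending on $d$. This threshold is $M^{O(k^{\lceil d/2\rceil})}$, as required.

Let $W$ be a finite set that contains a point of each intersection $F_1\cap\dots\cap F_h$ with $F_i\in\ff_i$. Call a union of at most $k$ slabs an \textit{$i$-cover} if it contains $W\cap F$ for some $F\in\ff_i$. Let $\mathcal G_i$ be a finite family of $i$-covers that realizes every trace of an $i$-cover on $W$. Then
\begin{equation}\label{eq:covers}
W\cap G_1\cap\dots\cap G_h\ne\emptyset\quad\text{whenever } G_i\in\mathcal G_i \text{ for all } i.
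\end{equation}

We claim that, for some $i$, there is a probability measure $\mu$ on $W$ that gives every $i$-cover measure at least $1-\delta$. Suppose not. By the minimax theorem, for each $i$ there is a random member $G_i$ of $\mathcal G_i$ such that $\Pr(w\notin G_i)>\delta$ for all $w\in W$. Take $G_1,\dots,G_h$ independent, and consider the subsets
\[
Q_w=\{G\in\mathcal G_1\cup\dots\cup\mathcal G_h:w\notin G\},\qquad w\in W.
\]
Any $2h$ covers are bounded by at most $4kh$ hyperplanes, and the trace of $Q_w$ on them depends only on the face of this arrangement that contains $w$. So there are $O((kh)^d)$ traces. Since $kh\le(\delta h)^2$ and $\delta h\ge C$, Lemma \ref{lem:sample} applies with $\alpha=\delta$ when $C$ is large. It gives a choice of $G_1,\dots,G_h$ such that each $w\in W$ is missed by one of them. This contradicts \eqref{eq:covers} and proves the claim.

Fix such an index $i$ and measure $\mu$, and let $x$ be the point from Theorem \ref{thm:center}. Suppose that $x\notin F^\eps$ for some $F=K_1\cup\dots\cup K_k$ in $\ff_i$. Then $x\notin(W\cap K_l)^\eps$ for each $l$. By Lemma \ref{lem:sep}(1), every nonempty $W\cap K_l$ lies in a slab $S_l=\{|g_l|\le1\}$ with $g_l(x)>1+2\eps$, and hence $x\notin S_l^\eps$. The union of these slabs is an $i$-cover, so it has measure at least $1-\delta$. This contradicts the choice of $x$.
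\end{proof}

Taking all the families $\ff_i$ equal proves Conjecture \ref{conj:GLS} and the upper bound in Theorem \ref{thm:main}. For the lower bound we construct large point sets that have no centerpoint in the sense of Theorem \ref{thm:center}.

\begin{definition}
A finite set $W\subseteq\rr^d$ is \textit{$k$-fragile} if for every $x\in\rr^d$ there are sets $X_1,\dots,X_k\subseteq W$, possibly empty, that cover all but at most one point of $W$ and satisfy $x\notin X_i^\eps$ for all $i$. It is \textit{split} if for every $w\in W$ we can write $W\setminus\{w\}=X_1\cup X_2$ with $w\notin X_1^\eps\cup X_2^\eps$.
\end{definition}

If $W\subseteq\rr^d$ is $k$-fragile and $|W|\ge2$, then
\begin{equation}\label{eq:fragile}
h(d,k,\eps)\ge|W|.
\end{equation}
To see this, take the finite family of all unions $\conv X_1\cup\dots\cup\conv X_k$ in which the sets $X_i\subseteq W$ cover all but at most one point of $W$. Any $|W|-1$ members share a point of $W$, while the enlarged members have no common point.

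\begin{lemma}\label{lem:power}
If $W\subseteq\rr^d$ is $k$-fragile and split, then for each $j\ge1$ there is a $(k+2j-2)$-fragile set of $|W|^j$ points in $\rr^d$.
\end{lemma}

\begin{proof}
It suffices to prove the following. If $W'$ is $k'$-fragile with $k'\ge k$, then $W+tW'$ is $(k'+2)$-fragile and has $|W||W'|$ points for all small $t>0$.

Call a collection of subsets of $W$ \textit{admissible} if it consists either of two sets that cover all but one point of $W$, or of $k+1$ sets that cover all of $W$. For every $x\in\rr^d$ there is an admissible collection whose enlargements miss $x$. If $x\in W$, this holds because $W$ is split. If $x\notin W$, take the $k$ sets given by fragility and add the uncovered point, if there is one, as a singleton.

There are finitely many admissible collections. The maximum over them of the distance from $x$ to the union of their enlargements is a positive continuous function of $x$ that tends to infinity with $\|x\|$. So it is at least some $\sigma>0$. Choose $t$ so small that $t(W')^\eps$ lies in the open ball of radius $\sigma$ about the origin, and that the sets $w+tW'$, for $w\in W$, are disjoint.

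Given $x$, take an admissible collection whose enlargements are at distance at least $\sigma$ from $x$, and replace each of its sets $X$ by $X+tW'$. Since $(X+tW')^\eps=X^\eps+t(W')^\eps$, the new enlargements still miss $x$. We now have either $k+1\le k'+2$ sets that cover $W+tW'$, or two sets that cover everything except one copy $w+tW'$. That copy is $k'$-fragile, so in the second case $k'$ more sets suffice.
\end{proof}

Any fragile set can be made split at the cost of two dimensions. The two new coordinates are modeled on Har-Peled's example of a point set that has no coreset for covering by two slabs \cite{HP}.

\begin{lemma}\label{lem:lift}
If $\{w_1,\dots,w_n\}\subseteq\rr^d$ is $k$-fragile, then the set of points $\hat w_i=(w_i,3^i,3^{-i})$ in $\rr^{d+2}$ is $k$-fragile and split.
\end{lemma}

\begin{proof}
Enlargement commutes with the projection to $\rr^d$, so fragility is inherited. By \eqref{eq:width}, the next-to-last coordinate is at most $2\cdot3^{i-1}<3^i$ on $\{\hat w_l:l<i\}^\eps$, and the last coordinate is at most $2\cdot3^{-i-1}<3^{-i}$ on $\{\hat w_l:l>i\}^\eps$. So neither of these sets contains $\hat w_i$.
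\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the lower bound remains. Let $q=\lceil1/(2\eps)\rceil+1$, and note that $q\ge\max\{2,1/(2\eps)\}\ge(2/\eps)^{1/3}$. The set $\{1,\dots,q\}\subseteq\rr$ is $2$-fragile and split. Indeed, given $x\in\rr$, delete a point of the set nearest to $x$. The points to its left and the points to its right form two sets, each of diameter at most $q-2<1/(2\eps)$ and at distance at least $1/2$ from $x$. Their enlargements therefore miss $x$.

Let $j\ge1$ and $s=\lceil d/2\rceil$. Lemma \ref{lem:power} gives a $2j$-fragile set of $q^j$ points on the line. Now apply Lemma \ref{lem:lift} followed by Lemma \ref{lem:power}, and do this $s-1$ times. Each repetition adds $2$ to the dimension, adds $2j-2$ to the number of sets, and raises the number of points to the power $j$. The result is a $2js$-fragile set of $q^{j^s}$ points in $\rr^{2s-1}$. A fragile set stays fragile in any space of higher dimension, by projection, and $2s-1\le d$.

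If $k\ge2s$, take $j=\lfloor k/(2s)\rfloor\ge k/(4s)$. Then \eqref{eq:fragile} gives
\[
h(d,k,\eps)\ge q^{(k/4s)^s}.
\]
If $2\le k<2s$, the same inequality follows from the set $\{1,\dots,q\}$ alone. So the lower bound holds with $c_d=\frac13(4s)^{-s}$.
\end{proof}

\end{document}
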